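\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\Hdy}{H^2_{\mathrm{dy}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\D}{\mathcal{D}^4}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{An elementary proof of the optimal bound $e$\\ in the dyadic Uchiyama Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Fladung and Petermichl proved that a dyadic version of Uchiyama's Lemma holds
  with constant $e$ and with no smaller constant. We give a short proof of both
  assertions. The estimate follows from the inequality of arithmetic and
  geometric means and the triangle inequality. The case of equality in these two
  steps leads to explicit examples, which show that $e$ is optimal.
\end{abstract}

\section{Context of the problem}

The best constant in a Carleson embedding theorem depends on the class of
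functions that is embedded. For arbitrary dyadic martingales it is $4$. Fladung
and Petermichl \cite{FP} introduced a dyadic model of analytic functions and
showed that in this model it is $e$. The purpose of this note is a proof of their
theorem by elementary computations on a tree.

\paragraph{Uchiyama's Lemma and the dyadic model.}
Let $\varphi \leqslant 0$ be bounded and subharmonic in the unit disk.
Uchiyama's Lemma gives, for $f \in H^2(\mathbb{D})$,
\[ \frac{1}{2\pi} \int_{\mathbb{D}} |f(z)|^2 \Delta\varphi(z) \log\frac{1}{|z|}
   \,\mathrm{d}A(z) \leqslant e \|\varphi\|_\infty \|f\|_{H^2}^2 . \]
It is proved by applying Green's formula to $e^{\varphi}|f|^2$. The argument can
be found in the paper of Petermichl, Treil and Wick \cite{PTW}, who conjectured
that $e$ is best possible.

In the model of \cite{FP}, the tree $\D$ of 4-adic intervals takes the place of
the disk. The Hardy space becomes a space $\Hdy$ of martingales subject to
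discrete Cauchy--Riemann equations, and $-\varphi$ becomes a sliced
supermartingale. The definitions are recalled in Section \ref{notation}. The main
result of \cite{FP}, Theorem 2 there, reads as follows.

\begin{theorem}[Fladung, Petermichl]\label{main}
  Suppose that $M$ is a sliced supermartingale, non-negative and bounded, and let
  $\mu_I = -|I| \Delta^{\mathrm{dy}} M_I$. Every $f \in \Hdy$ satisfies
  \[ \sum_{I \in \D} \mu_I |f_I|^2 \leqslant e \|M\|_\infty \|f\|^2 . \]
  The statement is false with any constant smaller than $e$.
\end{theorem}

More recently, Domelevo, Fladung, Kakaroumpas, Montobbio and Petermichl
\cite{DFKMP} obtained the bound $e$ for systems of continuous martingales by means
of It\^o's formula. They do not treat the dyadic model or optimality. The
conjecture in the disk is a separate question, which we do not address.

\paragraph{Relation to the packing condition.}
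A non-negative sequence $(\mu_I)_{I \in \D}$ is called balanced if, for each
$I \in \D$, the 4-adic intervals in the left half of $I$ carry the same total mass
as those in the right half. Theorem 4 of \cite{FP} restates the result in these
terms.

\begin{theorem}[Fladung, Petermichl]\label{packing}
  Suppose that $\mu$ is balanced and that
  $\sum_{J \in \D,\, J \subseteq I} \mu_J \leqslant C(\mu) |I|$ for all
  $I \in \D$. Every $f \in \Hdy$ satisfies
  \[ \sum_{I \in \D} \mu_I |f_I|^2 \leqslant e\, C(\mu) \|f\|^2 , \]
  and again $e$ cannot be lowered.
\end{theorem}

\subsection{A few words on the proofs}

\paragraph{Upper bound:}
As in \cite{FP}, we sum the increments of Uchiyama's function $e^{-M}|f|^2$ over
the tree. This requires an inequality between an interval and its four children.
In \cite{FP} that inequality is obtained from the principal minors of a
$4 \times 4$ matrix. Our observation is that it takes two lines if one multiplies
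the values on opposite children. This is a discrete form of the classical fact
that a function with subharmonic logarithm is subharmonic.

\paragraph{Lower bound:}
The proof in \cite{FP} adapts an unpublished argument of Nazarov, Treil and
Volberg and does not produce examples. It defines a Bellman function of four
variables by an extremal problem, reduces it to a function of one variable,
mollifies, and derives a differential inequality from a second $4 \times 4$
matrix. We replace all of this by an example. The process $M$ is a random walk on
$\{0, \dots, n\}$, pushed down at $n$ and stopped at $0$, and each of its steps
multiplies $f$ by one of four fixed numbers. Two telescoping identities show that
the constant is at least $(1 + \frac{1}{n-1})^{n-1}$. The idea of building
examples along the cases of equality is familiar from the Bellman method; see
\cite{VV} for the usual dyadic embedding.

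\section{Notation and formalism}\label{notation}

We work on $I_0 = [0,1)$ and treat the real line in Section \ref{variants}. Let
$\D_N$ consist of the intervals $4^{-N}[j, j+1) \subseteq I_0$ with integer $j$,
and let $\D = \bigcup_{N \geqslant 0} \D_N$. From left to right, the quarters of
$I \in \D$ are named $I^y_-, I^y_+, I^x_-, I^x_+$. They form the set $\ch(I)$ of
children of $I$.

For $f = u + iv \in L^2(I_0)$ we write $f_I$ for the average over $I$ and $\|f\|$
for the $L^2$ norm. The function is sliced if
$f_{I^\star_\pm} = f_I \pm \Delta^\star f_I$ for all $I \in \D$ and
$\star = x, y$, with some numbers $\Delta^\star f_I$. It belongs to $\Hdy$ if in
addition
\[ \Delta^x u_I = \Delta^y v_I, \qquad \Delta^y u_I = -\Delta^x v_I . \]
These two equations say that $\Delta^y f_I = i \Delta^x f_I$. Thus $f \in L^2$
lies in $\Hdy$ exactly when there are $a_I \in \mathbb{C}$ with
\begin{equation}\label{analytic}
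  f_{I^x_\pm} = f_I \pm a_I, \qquad f_{I^y_\pm} = f_I \pm i a_I .
\end{equation}
One may also impose the normalization $v_{I_0} = 0$. Our upper bound does not use
it and our examples satisfy it.

The truncation $f_N = \sum_{I \in \D_N} f_I \chi_I$ of any family $(f_I)$
satisfying \eqref{analytic} belongs to $\Hdy$. Its average over $I$ is $f_I$
whenever $|I| \geqslant 4^{-N}$. By the parallelogram law,
\begin{equation}\label{energy}
  \|f_{N+1}\|^2 - \|f_N\|^2 = \sum_{I \in \D_N} |I| |a_I|^2 .
\end{equation}

A real family $M = (M_I)_{I \in \D}$ is a sliced supermartingale if for every $I$
\begin{equation}\label{sliced}
  m_I := \frac{M_{I^x_+} + M_{I^x_-}}{2} = \frac{M_{I^y_+} + M_{I^y_-}}{2}
  \leqslant M_I .
\end{equation}
Its Laplacian is $\Delta^{\mathrm{dy}} M_I = m_I - M_I$, so that
$\mu_I = |I| (M_I - m_I)$. Finally, $\|M\|_\infty = \sup_I |M_I|$.

\section{The four point inequality}

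\begin{lemma}\label{fourpoint}
  If \eqref{analytic} and \eqref{sliced} hold, then
  \[ \frac14 \sum_{J \in \ch(I)} e^{-M_J} |f_J|^2 \geqslant e^{-m_I} |f_I|^2 . \]
\end{lemma}

To prove this, write $z = f_I$ and $a = a_I$. Apply
$A + B \geqslant 2\sqrt{AB}$ to the two $x$ terms and to the two $y$ terms, and
then use the triangle inequality:
\[ \sum_{J \in \ch(I)} e^{-M_J} |f_J|^2
   \geqslant 2 e^{-m_I} \big( |z^2 - a^2| + |z^2 + a^2| \big)
   \geqslant 4 e^{-m_I} |z|^2 . \]
This proves the lemma.

Both steps are equalities if, for some $0 < t < 1$,
\begin{equation}\label{equality}
  a_I = t f_I, \qquad M_{I^x_\pm} = m_I \pm \log\frac{1+t}{1-t}, \qquad
  M_{I^y_\pm} = m_I .
\end{equation}
Our example will repeat this configuration, with $M$ rescaled to have integer
steps.

\section{Proof of Theorem \ref{main}}

\subsection{Upper bound.}

The case $M = 0$ is trivial, so by homogeneity we may assume $\|M\|_\infty = 1$.
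We have $e^{-m_I} = e^{-M_I} e^{\mu_I/|I|} \geqslant e^{-M_I}(1 + \mu_I/|I|)$.
Lemma \ref{fourpoint}, multiplied by $|I|$, therefore gives
\[ \mu_I e^{-M_I} |f_I|^2 \leqslant
   \sum_{J \in \ch(I)} |J| e^{-M_J} |f_J|^2 - |I| e^{-M_I} |f_I|^2 . \]
Sum over all $I$ with $|I| > 4^{-N}$. The right hand side telescopes, and since
$M \geqslant 0$ the result is at most $\|f_N\|^2 \leqslant \|f\|^2$. Letting
$N \to \infty$ we obtain
\[ \sum_{I \in \D} \mu_I e^{-M_I} |f_I|^2 \leqslant \|f\|^2 . \]
As $e^{-M_I} \geqslant e^{-1}$, the upper bound follows.

\subsection{Lower bound.}\label{lower}

Fix an integer $n \geqslant 2$ and put
\[ q = 1 - \frac1n, \qquad t = \frac{1}{2n-1}, \qquad \text{so that} \quad
   q = \frac{1-t}{1+t} . \]

\paragraph{The example.}
Start with $M_{I_0} = n$ and $f_{I_0} = 1$. If $M_I = 0$, all children of $I$
inherit the values $M_I$ and $f_I$. Otherwise let $m_I = \min(M_I, n-1)$ and
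define
\[ \begin{array}{c|ccc}
     J & I^x_+ & I^x_- & I^y_\pm \\ \hline
     M_J & m_I + 1 & m_I - 1 & m_I \\
     f_J & (1+t) f_I & (1-t) f_I & (1 \pm it) f_I
   \end{array} \]
Then \eqref{analytic} and \eqref{sliced} hold, $M$ takes values in
$\{0, \dots, n\}$, and $\|M\|_\infty = n$. We have $\mu_I = |I|$ if $M_I = n$ and
$\mu_I = 0$ otherwise. We test the embedding on the truncations $f_N \in \Hdy$,
for which its left hand side is at least
\[ S_N = \sum_{|I| > 4^{-N}} \mu_I |f_I|^2 . \]

\paragraph{Two identities.}
Let $w_I = |I| q^{M_I} |f_I|^2$. We claim that for every $I$
\begin{equation}\label{onestep}
  \sum_{J \in \ch(I)} w_J = w_I + \frac{q^{n-1}}{n} \mu_I |f_I|^2, \qquad
  \sum_{J \in \ch(I)} M_J w_J = M_I w_I .
\end{equation}
This is clear if $M_I = 0$. Otherwise put $W = |I| q^{m_I} |f_I|^2$. Since
$q(1+t)^2 = q^{-1}(1-t)^2 = 1 - t^2$, the table gives
\[ w_{I^x_\pm} = \frac{1-t^2}{4} W, \qquad w_{I^y_\pm} = \frac{1+t^2}{4} W . \]
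The two sums in \eqref{onestep} are therefore $W$ and $m_I W$. If $M_I < n$, then
$m_I = M_I$, $W = w_I$ and $\mu_I = 0$, and the claim holds. If $M_I = n$, it
follows from $q^{n-1} = q^n + q^{n-1}/n$ and $(n-1) q^{n-1} = n q^n$.

Summing \eqref{onestep} over $|I| > 4^{-N}$, with $w_{I_0} = q^n$, yields
\begin{equation}\label{identities}
  \sum_{I \in \D_N} w_I = q^n + \frac{q^{n-1}}{n} S_N, \qquad
  \sum_{I \in \D_N} M_I w_I = n q^n .
\end{equation}

\paragraph{Conclusion.}
For every $I$ we have
\[ |I| |f_I|^2 \leqslant w_I + q^{-n} M_I w_I, \qquad
   |I| |a_I|^2 \geqslant \frac{t^2}{n} M_I w_I . \]
Indeed, both are equalities if $M_I = 0$. If $1 \leqslant M_I \leqslant n$, they
follow from $w_I \leqslant |I| |f_I|^2 \leqslant q^{-n} w_I$ and $a_I = t f_I$.
Summing over $\D_N$ and using \eqref{identities} and \eqref{energy}, we get
\[ \|f_N\|^2 \leqslant \frac{q^{n-1}}{n} S_N + n + 1, \qquad
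   \|f_{N+1}\|^2 - \|f_N\|^2 \geqslant t^2 q^n . \]
By the second inequality, $\|f_N\| \to \infty$ as $N \to \infty$. The first then
gives
\begin{equation}\label{ratio}
  \liminf_{N \to \infty} \frac{S_N}{\|M\|_\infty \|f_N\|^2} \geqslant q^{1-n}
  = \Big( 1 + \frac{1}{n-1} \Big)^{n-1} .
\end{equation}
The right hand side tends to $e$ as $n \to \infty$. Theorem \ref{main} is proved.

\section{The balancing condition and the real line}\label{variants}

It remains to check that the proof covers the other formulations in \cite{FP}.

\paragraph{Theorem \ref{packing}.}
Given $\mu$, put $P_I = |I|^{-1} \sum_{J \subseteq I} \mu_J$. The packing
condition says that $\|P\|_\infty \leqslant C(\mu)$. Under this condition, $\mu$
is balanced exactly when $P$ satisfies \eqref{sliced}, and then
$\mu_I = -|I| \Delta^{\mathrm{dy}} P_I$. So the upper bound is Theorem \ref{main}
applied to $P$.

For the lower bound it suffices to show that $P = M$ in the example of Section
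\ref{lower}, since $\mu$ is then balanced with $C(\mu) = n$. For
$4^{-N} < |I|$, telescoping gives
\[ |I| M_I = \sum_{J \subseteq I,\ |J| > 4^{-N}} \mu_J
   + \sum_{J \subseteq I,\ J \in \D_N} |J| M_J . \]
From any interval, $n$ successive passages to the child $I^x_-$ lead to an
interval where $M = 0$, and the value $0$ is inherited by all descendants. Hence
the intervals $J \in \D_{kn}$ with $M_J \neq 0$ have total length at most
$(1 - 4^{-n})^k$. The last sum thus tends to $0$ along $N = kn$, and $P = M$.

\paragraph{The real line.}
Now let $\D$ consist of all intervals $4^k [j, j+1)$ with $j, k \in \mathbb{Z}$,
and let $\Hdy$ consist of the $f \in L^2(\mathbb{R})$ that satisfy
\eqref{analytic}. For the upper bounds, apply the estimate already proved on
$[-4^k, 0)$ and on $[0, 4^k)$, add, and let $k \to \infty$.

For the lower bounds, copy the process $M$ of Section \ref{lower} to every
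interval $[j, j+1)$ and put $M_I = n$ for $|I| > 1$. This is a sliced
supermartingale, and still $P = M$. Let $g_N = f_N - 1$ on $I_0$ and $g_N = 0$
elsewhere. Since $g_N$ has mean zero on $I_0$, it satisfies \eqref{analytic} on
the whole line, and $\|g_N\| \leqslant \|f_N\|$. As
$\sum_{I \subseteq I_0} \mu_I = n$, the triangle inequality in $\ell^2(\mu)$ gives
\[ \Big( \sum_{I \in \D} \mu_I |(g_N)_I|^2 \Big)^{1/2}
   \geqslant \sqrt{S_N} - \sqrt{n} . \]
Since $S_N \to \infty$, the functions $g_N$ give the same lower bound as in
\eqref{ratio}. Both theorems therefore hold on $\mathbb{R}$ with optimal
constant $e$.

\end{document}
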